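\documentclass[journal,10pt]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\calX}{\mathcal{X}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\calYSmall}{\calY_{\mathrm{small}}}
\newcommand{\bfalpha}{\boldsymbol{\alpha}}
\newcommand{\bfbeta}{\boldsymbol{\beta}}
\newcommand{\bfy}{\mathbf{y}}
\newcommand{\bfz}{\mathbf{z}}
\newcommand{\bfu}{\mathbf{u}}
\newcommand{\bfv}{\mathbf{v}}
\newcommand{\DIStar}{\Delta I^{\ast}}
\newcommand{\DC}{\mathrm{DC}}

\begin{document}

\title{A Short Proof of the Optimal Power-Law\\ for Greedy-Merge Degrading}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fix a channel with $q$ input letters, together with an input distribution.
The greedy-merge algorithm reduces the output alphabet to $L$ letters by
repeatedly merging the pair that costs the least mutual information.
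Kartowsky and Tal proved that the total loss is at most
$\nu(q)L^{-2/(q-1)}$ for an explicit $\nu(q)$, and that no algorithm has a
better power of $L$.

We give a short proof of this theorem. Taking square roots turns posterior
distributions into unit vectors. The cost of a merger is at most the
probability of the pair times the squared Euclidean distance between its
vectors, and a comparison of volumes finds a close pair. The resulting
constant is smaller than $\nu(q)$ for every $q$, and is linear in $q$ rather
than cubic. Tightness is proved as well, by a counting argument.
\end{abstract}

\section{Introduction}
\IEEEPARstart{A}{channel} with a large output alphabet must often be
quantized before one can compute with it. Polar codes~\cite{Arikan} are a
prominent case. Their synthetic channels have exponentially many output
letters, and the construction in~\cite{TalVardy} keeps them tractable by
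degrading after each polarization step. The mutual information lost in these
steps is paid for in code rate.

The problem is thus to degrade a channel with $q$ input letters to one with at
most $L$ output letters, at a small loss in mutual information. The
greedy-merge algorithm for this task was studied in~\cite{TalVardy}
and~\cite{Pedarsani} for symmetric binary-input channels, and in~\cite{Gulcu}
for general ones. The title result of Kartowsky and Tal~\cite[Theorem~1]{KT}
is that its loss is $O(L^{-2/(q-1)})$, with an explicit constant. This matches
a lower bound of Tal~\cite{Tal} that applies to every algorithm. We reprove
this result in full. The upgrading results of~\cite{KT} are not our subject.

Table~\ref{tbl:prior} lists the proofs of the upper bound that we know of.
The proof in~\cite{KT} bounds the cost of a merger by the minimum of two
expressions. This minimum is not a metric, so its ``spheres'' are replaced by
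boxes and then by quadrants of varying size, which are packed with respect to
a density. Ordentlich and Tal~\cite[Appendix]{OT} simplified the argument for
$q=2$, where their constant is smaller than ours. For larger $q$ they use a
reduction to the binary case due to Bhatt, Nazer, Ordentlich and
Polyanskiy~\cite[Proposition~7]{BNOP}. That reduction builds a different
quantizer, and so does not bound the loss of greedy-merge.

\begin{table}[h]
\caption{Proofs of the $O(L^{-2/(q-1)})$ upper bound}
\label{tbl:prior}
\centering
\begin{tabular}{cccc}
\hline
Reference & Inputs & Algorithm & Method \\
\hline
\cite{KT} & any $q$ & greedy-merge & weighted quadrants \\
\cite{OT} & $q=2$ & greedy-merge & packing an interval \\
\cite{BNOP},\cite{OT} & any $q$ & product quantizer & reduction to $q=2$ \\
This paper & any $q$ & greedy-merge & Euclidean balls \\
\hline
\end{tabular}
\end{table}

Our upper bound (Section~\ref{sec:upper}) keeps the outer steps
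of~\cite{Gulcu} and~\cite{KT}: look only at letters of small probability, find
a close pair among them, and sum over the iterations. What changes is the
notion of closeness. We use the Hellinger distance, that is, the Euclidean
distance between square roots of posteriors. Square roots appear in~\cite{KT}
too, as a change of variables in the last volume computation. Taking them at
the outset replaces the whole geometric construction by two lemmas of a few
lines each.

Neither lemma is new in itself. The cost of a merger is a multiple of a
weighted Jensen--Shannon divergence. Chen, Esfandiari, Fu and
Mirrokni~\cite{Chen} compared this divergence with the Hellinger distance, with
sharper constants than ours, in order to design hash functions;
see~\cite{Topsoe} for equal weights. We give a direct proof of the one
inequality needed. The second lemma is the standard volume bound for points on
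a sphere. Related geometry is used to cover the simplex by quadratically spaced
grids in~\cite{TangPolyanskiy}, and to quantize posteriors by Hellinger covers
in~\cite[Appendix~G]{Bansal}. Our contribution is the observation that these
two elementary facts suffice for the theorem of~\cite{KT}, constant included.

For tightness, \cite{KT} cites~\cite{Tal}. We prove it directly
(Section~\ref{sec:lower}). We use the channels of~\cite{Tal}, but a count
takes the place of the analysis given there. Our lower bound has a weaker
constant and the same power of $L$.

\section{Framework and notation}
Let $W:\calX\to\calY$ be a discrete memoryless channel (DMC) with finite
alphabets, and let $q=|\calX|\geq 2$. An input distribution is fixed, $X$ and
$Y$ are the input and output, and $I(W)=I(X;Y)$. Logarithms are natural, and
$0\log 0=0$. For $y\in\calY$ and $x\in\calX$, write
\[
p_y=\Pr(Y=y)\;,\qquad y_x=\Pr(X=x\mid Y=y)\;.
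\]
As in~\cite{KT}, letters that never occur are discarded, so that $p_y>0$.
The posterior vector of $y$ is $\bfy=(y_x)_{x\in\calX}$. Its entrywise square
root $\sqrt{\bfy}$ is a unit vector in $\mathbb{R}^q$. In this notation,
\begin{equation}
\label{eq:I}
I(W)=H(X)+\sum_{y\in\calY}\sum_{x\in\calX}p_y\,y_x\log y_x\;.
\end{equation}

A channel $Q:\calX\to\calZ$ is \emph{degraded} with respect to $W$ if it is
obtained by passing the output of $W$ through a further channel. The
\emph{optimal degrading loss} $\DIStar$ is the minimum of $I(W)-I(Q)$ over all
such $Q$ with $|\calZ|\leq L$. The \emph{degrading cost} $\DC(q,L)$ is the
supremum of $\DIStar$ over all channels with $q$ inputs and all input
distributions.

\emph{Merging} two distinct letters $\alpha,\beta\in\calY$ means mapping both
to one new letter $\gamma$ and leaving the other letters alone. Then
\[
p_\gamma=p_\alpha+p_\beta\;,\qquad
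\gamma_x=\frac{p_\alpha\alpha_x+p_\beta\beta_x}{p_\alpha+p_\beta}\;.
\]
By~\eqref{eq:I}, the mutual information drops by
\begin{equation}
\label{eq:cost}
\Delta(\alpha,\beta)=\sum_{x:\,\gamma_x>0}
\left(p_\alpha\alpha_x\log\frac{\alpha_x}{\gamma_x}
+p_\beta\beta_x\log\frac{\beta_x}{\gamma_x}\right).
\end{equation}
As long as more than $L$ letters remain, \emph{greedy-merge} merges a pair
minimizing $\Delta(\alpha,\beta)$ in the current channel, with ties broken
arbitrarily. The channel it returns is degraded with respect to $W$.

\section{Upper bound on optimal degrading loss}
\label{sec:upper}

\subsection{Main result}
The constant in~\cite[Theorem~1]{KT} is
\[
\nu(q)=\frac{\pi q(q-1)}{2\left(\sqrt{1+\frac{1}{2(q-1)}}-1\right)^{2}}
\left(\frac{2q}{\Gamma\left(1+\frac{q-1}{2}\right)}\right)^{\frac{2}{q-1}},
\]
where $\Gamma$ is the Gamma function. The following statement contains that
theorem, and does not need its assumptions $|\calY|>2q$ and $L\geq 2q$.

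\begin{theorem}
\label{thm:main}
For every DMC $W$ with $q\geq2$ inputs, every input distribution, and every
integer $L\geq1$, the channel $Q$ returned by greedy-merge satisfies
\begin{equation}
\label{eq:main}
\DIStar\leq I(W)-I(Q)\leq 32(q-1)\left(\frac{4}{L}\right)^{\frac{2}{q-1}}.
\end{equation}
The right-hand side is at most $\nu(q)L^{-2/(q-1)}$. The power-law is tight:
for fixed $q$, we have $\DC(q,L)=\Theta(L^{-2/(q-1)})$.
\end{theorem}

For large $q$, the coefficient of $L^{-2/(q-1)}$ in~\eqref{eq:main} is about
$32q$, whereas $\nu(q)\approx16\pi e\,q^3$.

The bound is a sum of bounds on single iterations, which are supplied by the
next theorem.

\begin{theorem}
\label{thm:step}
If $n=|\calY|\geq2$, then there are distinct $\alpha,\beta\in\calY$ with
\[
\Delta(\alpha,\beta)\leq16\left(\frac{4}{n}\right)^{1+\frac{2}{q-1}}.
\]
\end{theorem}

We give one lemma on the cost of a merger and one on packing, and then deduce
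Theorems~\ref{thm:step} and~\ref{thm:main}, in that order.

\subsection{A Euclidean distance}

\begin{lemma}
\label{lm:cost}
For distinct $\alpha,\beta\in\calY$,
\[
\Delta(\alpha,\beta)\leq(p_\alpha+p_\beta)\,
\bigl\|\sqrt{\bfalpha}-\sqrt{\bfbeta}\bigr\|_2^2\;.
\]
\end{lemma}
\begin{IEEEproof}
Fix $x$ with $\gamma_x>0$, and abbreviate $s=p_\alpha$, $t=p_\beta$,
$a=\alpha_x$, $b=\beta_x$. Since $\log u\leq u-1$, the corresponding term
of~\eqref{eq:cost} is at most
\[
\frac{(s+t)(sa^2+tb^2)}{sa+tb}-(sa+tb)=\frac{st\,(a-b)^2}{sa+tb}\;.
\]
Now $(a-b)^2=(\sqrt a-\sqrt b)^2(\sqrt a+\sqrt b)^2$, and by Cauchy--Schwarz,
\[
(\sqrt a+\sqrt b)^2\leq(sa+tb)\left(\frac1s+\frac1t\right).
\]
So the term is at most $(s+t)(\sqrt a-\sqrt b)^2$. Sum over $x$.
\end{IEEEproof}

\subsection{Sphere-packing}

\begin{lemma}
\label{lm:pack}
Among any $N\geq2$ unit vectors in $\mathbb{R}^q$, some two are at Euclidean
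distance at most $4(2/N)^{1/(q-1)}$.
\end{lemma}
\begin{IEEEproof}
Let $2r$ be the smallest distance between two of the vectors. Then $r\leq1$,
and we may assume $r>0$. The open balls of radius $r$ around the vectors are
disjoint, and lie in the shell $1-r<\|\bfv\|_2<1+r$. Comparing volumes,
\[
Nr^q\leq(1+r)^q-(1-r)^q=2\sum_{j\text{ odd}}\binom{q}{j}r^j\leq2^q\,r\;.
\]
Hence $(r/2)^{q-1}\leq2/N$, which is the claim.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:step}]
Let $\calYSmall=\{y\in\calY:p_y\leq2/n\}$. Fewer than $n/2$ letters can have
probability above $2/n$, so $N=|\calYSmall|>n/2$. In particular, $N\geq2$.
Apply Lemma~\ref{lm:pack} to the unit vectors $\sqrt{\bfy}$,
$y\in\calYSmall$. This gives distinct $\alpha,\beta\in\calYSmall$ with
\[
\bigl\|\sqrt{\bfalpha}-\sqrt{\bfbeta}\bigr\|_2^2\leq16\,(4/n)^{\frac{2}{q-1}}\;.
\]
Since $p_\alpha+p_\beta\leq4/n$, Lemma~\ref{lm:cost} completes the proof.
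\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
Put $d=q-1$. The first inequality in~\eqref{eq:main} holds by the definition
of $\DIStar$. Greedy-merge performs one merger at each alphabet size $n$ with
$L<n\leq|\calY|$, and always takes a cheapest pair. Applying
Theorem~\ref{thm:step} to each intermediate channel,
\begin{align*}
I(W)-I(Q)&\leq\sum_{n>L}16\left(\frac4n\right)^{1+\frac2d}\\
&\leq\int_L^\infty16\left(\frac4u\right)^{1+\frac2d}\mathrm{d}u
=32d\left(\frac4L\right)^{\frac2d}.
\end{align*}

To compare with $\nu(q)$, use $\sqrt{1+1/(2d)}-1\leq1/(4d)$, $2q\geq4$, and
\[
\Gamma(1+d/2)^2\leq\Gamma(1)\,\Gamma(1+d)=d!\leq d^{\,d}\;,
\]
which follows from the log-convexity of $\Gamma$. These give
\[
\nu(q)\geq8\pi qd^3\cdot\frac{4^{2/d}}{d}
=\frac{\pi qd}{4}\cdot32d\cdot4^{2/d}>32d\cdot4^{2/d}\;.
\]
Tightness follows from~\eqref{eq:main} and Theorem~\ref{thm:lower} below.
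\end{IEEEproof}

\section{Lower bound on degrading cost}
\label{sec:lower}
It remains to exhibit, for each $L$, a channel on which every degrading
algorithm loses $\Omega(L^{-2/(q-1)})$. We use Pinsker's
inequality~\cite[Lemma~11.6.1]{CoverThomas}: for probability vectors $\bfu$
and $\bfv$, the Kullback--Leibler divergence in nats satisfies
$D(\bfu\|\bfv)\geq\frac12\|\bfu-\bfv\|_1^2$.

\begin{theorem}
\label{thm:lower}
For all $q\geq2$ and $L\geq1$, there is a DMC with $q$ equiprobable inputs and
more than $2L$ outputs for which
\[
\DIStar\geq\frac{1}{4(q-1)^2}\,(2L)^{-\frac{2}{q-1}}\;.
\]
\end{theorem}
\begin{IEEEproof}
Put $d=q-1$, $k=\lfloor(2L)^{1/d}\rfloor$ and $M=dk$. Following~\cite{Tal},
let $\calY$ be the set of probability vectors on $\calX$ whose entries are
multiples of $1/M$. Let $Y$ be uniform on $\calY$, and given $Y=\bfy$, let $X$
have distribution $\bfy$. By symmetry $X$ is uniform, and we take $W$ to be
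the channel from $X$ to $Y$. The first $d$ entries of a member of $\calY$ can
be chosen freely from $\{0,1/M,\ldots,k/M\}$, so $|\calY|\geq(k+1)^d>2L$.

Let $Q$ be degraded with respect to $W$, with an output $Z$ taking at most $L$
values. Denote by $\bfz$ the posterior vector of a value $z$ of positive
probability. Since $X-Y-Z$ is a Markov chain,
\begin{align*}
I(W)-I(Q)&=I(X;Y\mid Z)\\
&=\sum_{\bfy,z}\Pr(Y=\bfy,Z=z)\,D(\bfy\|\bfz)\;.
\end{align*}
Distinct members of $\calY$ are at $\ell_1$ distance at least $2/M$. Thus each
$\bfz$ is at $\ell_1$ distance less than $1/M$ from at most one of them. It
follows that more than half of the members of $\calY$ are at distance at least
$1/M$ from every $\bfz$. By Pinsker's inequality,
\[
I(W)-I(Q)\geq\frac12\cdot\frac{1}{2M^2}\;,
\]
and $M\leq d\,(2L)^{1/d}$ gives the stated bound.
\end{IEEEproof}

\end{document}
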